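\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Anomalous subdiffusion of lattice gases with subsystem symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay law $t^{-1/2}\log t$ was predicted by Iaconis, Vijay and
Nandkishore for planar systems that conserve the charge of every row
and every column. We derive it from two microscopic models. For the
hard-core ring-exchange gas we prove matching upper and lower bounds
at every density in $(0,1)$, provided the finite range of the moves is
large enough. We also show that a density wave of wave vector $q$
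relaxes in a time of order $(q_1q_2)^{-2}$. The proof uses
a decomposition, resembling Savu's, of the current into a second difference of the
field and a negligible remainder. The new difficulties are that the
number of conservation laws in a box grows with the box, and that rare
regions block the moves and cannot be avoided. For a nongradient
continuum model with Gaussian equilibrium, in any dimension, we obtain
the exact asymptotics, constant included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In several kinds of quantum matter a particle cannot move on its own.
One example is a system of bosons on the square lattice that move by
ring exchange, see Paramekanti, Balents and Fisher \cite{Par}. Two
particles sitting at opposite corners of a rectangle jump together to
the other two corners. Such a jump changes neither the number of
particles in a row nor the number in a column. These conservation laws
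are called subsystem symmetries, and they are a basic feature of
fracton models. They slow down the spreading of charge, and one would
like to know by how much.

With a single conservation law the answer is classical. The chance of
finding an excess particle at its starting point after a time $t$ is
of order $1/t$ in the plane. When all rows and columns are conserved,
Iaconis, Vijay and Nandkishore \cite{IVN} argued that the density
should follow the equation
\begin{equation}\label{hydro}
\partial_t m=-\hat a\,\partial_1^2\partial_2^2m .
\end{equation}
This equation has slow modes along both axes of the Brillouin zone, and
it leads to the unusual law $t^{-1/2}\log t$. On the cubic lattice,
with all lines conserved, the prediction is $t^{-1/2}\log^2t$. These
laws rest on symmetry arguments and simulations. As far as we know, no
rate of decay has been proved for a hard-core gas with these
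symmetries.

We prove the planar law for the hard-core ring-exchange gas. One step
has an analogue in the paper of Savu \cite{Sav} on surface diffusion. Working
with the nongradient method of Varadhan \cite{Var}, she found that an
additional conservation law turns the current into a \emph{second}
difference of the field plus a negligible remainder. Her proof uses a
spectral gap in a box with two conserved quantities. In our case a box
of side $l$ has $2l-1$ independent ones, and its level sets need not be
connected. We therefore decompose the current of a long rectangle, for
which the decomposition is explicit, and we average over rectangles of
all aspect ratios. The average produces the logarithm. It then remains
to carry out a long exchange with short moves, and this is the longest
part of the proof.

We also treat a continuum model with a nonlinear mobility. There we
extend Savu's result that exact functions have codimension one among
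closed functions to every dimension and every wave vector. This gives
the exact asymptotics, and in particular the three-dimensional law.

Two limitations should be stated. For the lattice gas the range of the
moves must exceed a threshold that depends on the density, so our upper
bounds do not cover the gas in which only unit squares are exchanged.
Also, we determine the constant in front of the decay only for the
continuum model.

Section 2 defines the models, states the results and discusses related
work. Section 3 proves the lower bounds for the lattice gas and
outlines the upper bounds. In section 4 we decompose the current and
identify the logarithm. In section 5 we compute the cost of a long
exchange. Section 6 is devoted to the continuum model.

\section{The models}

{\bf Rectangles.} A rectangle is a set of four sites
$R=\{x,x'\}\times\{y,y'\}\subset\ZZ^2$ with $x<x'$ and $y<y'$. Its base
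is $(x,y)$, its shape is $(x'-x,y'-y)$, and its size $|R|$ is the
larger of these two lengths. We write $[R]$ for the set of sites of
$[x,x']\times[y,y']$. For a function $h$ on $\ZZ^2$ let
$$\Box_Rh=h(x,y)-h(x',y)+h(x',y')-h(x,y').$$

A configuration is an element $\eta$ of $\{0,1\}^{\ZZ^2}$. For a finite
set $M$, the configuration $\eta\oplus M$ is obtained by changing $\eta$
at all the sites of $M$. We call $R$ \emph{alternating} in $\eta$ if two
opposite corners are occupied and the other two are empty. The exchange
of $R$ sends $\eta$ to $\eta^R=\eta\oplus R$ if $R$ is alternating, and
to $\eta^R=\eta$ otherwise. We put $\nabla_Rf(\eta)=f(\eta^R)-f(\eta)$.\\

{\bf The ring-exchange gas.} Fix a range $k\geq1$ and let
$\Lambda=\{0,\dots,k\}^2$. Let $c(\sigma,\sigma')=c(\sigma',\sigma)\geq0$
be rates on $\{0,1\}^\Lambda$ with two properties.
\begin{itemize}
\item[a)] $c(\sigma,\sigma')=0$ unless $\sigma$ and $\sigma'$ have the
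same row sums and column sums.
\item[b)] $c(\sigma,\sigma^R)>0$ whenever $R\subset\Lambda$ is
alternating in $\sigma$.
\end{itemize}
The generator is
\begin{equation}\label{gen}
Lf(\eta)=\sum_{z\in\ZZ^2}\sum_{\sigma}c(\eta_{z+\Lambda},\sigma)
\big(f(\eta^{z,\sigma})-f(\eta)\big),
\end{equation}
where $\eta^{z,\sigma}$ is $\eta$ with the block $z+\Lambda$ replaced by
$\sigma$. One example is the gas in which every rectangle of size at
most $k$ is exchanged at a positive rate. Another is the random circuit
in which each block is resampled uniformly given its row and column
sums.

The Bernoulli product measure $\nu$ of density $\rho\in(0,1)$ is
reversible, and local functions form a core for $L$ in $L^2(\nu)$, see
Liggett \cite{Lig}. We set $\vp_z=\eta_z-\rho$ and $\chi=\rho(1-\rho)$.
By b), the Dirichlet form $\DD(f)=\langle f,-Lf\rangle$ satisfies
\begin{equation}\label{ell}
\sum_{|R|\leq k}\|\nabla_Rf\|^2\leq C\DD(f).
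\end{equation}

{\bf The continuum model.} Here the field is $\vp\in\RR^{\ZZ^d}$, the
measure $\nu$ is the product of standard Gaussian laws, and $\chi=1$.
Fix a nonzero finitely supported function $b:\ZZ^d\to\RR$ and a
measurable mobility $a(\vp)$ with $1/a^*\leq a\leq a^*$. The shifts act
by $\tau_z\vp_y=\vp_{y+z}$. Define
\begin{equation}\label{form}
X_z=\sum_yb(y)\frac{\partial}{\partial\vp_{z+y}},\qquad
\DD(f)=\sum_zE\big[(\tau_za)\,|X_zf|^2\big].
\end{equation}
The generator $L$ is the self-adjoint operator associated with the
closure of $\DD$ from the local polynomials. For $d=1$ and
$b=(1,-2,1)$ this is the slope process of \cite{Sav}, up to the unit of
time. We call $b$ the \emph{cube stencil} if
$b(y)=(-1)^{y_1+\dots+y_d}$ on $\{0,1\}^d$ and $b=0$ elsewhere. For
$d\geq2$ the cube stencil conserves the charge of every line parallel
to an axis.\\

{\bf Correlations.} In both models let $P_t=e^{tL}$ and
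$G(z,t)=\langle\vp_0,P_t\vp_z\rangle$. We write $dq$ for the normalized
Lebesgue measure on $\TT^d=[-\pi,\pi)^d$. For finitely supported $h$ let
$$\vp(h)=\sum_zh(z)\vp_z,\qquad \tilde h(q)=\sum_zh(z)e^{-iq\cdot z}.$$
The shifts commute with $L$, and the $\vp_z$ are orthogonal. By
disintegrating the joint spectral measure we obtain probability
measures $\mu_q$ on $[0,\infty)$ such that
\begin{equation}\label{spec}
\langle\vp(h),F(-L)\vp(h)\rangle=\chi\int|\tilde h(q)|^2\int F(s)\,\mu_q(ds)\,dq
\end{equation}
for all measurable $F\geq0$. The structure factor is
$S(q,t)=\chi\int e^{-st}\mu_q(ds)$, so that
$G(z,t)=\int e^{-iq\cdot z}S(q,t)\,dq$.\\

{\bf Decay of correlations of the models.} Our main result concerns the
lattice gas.

\begin{theorem}\label{main}
For every $\rho\in(0,1)$ there is $k_0<\infty$ with the following
property. For each ring-exchange gas of range $k\geq k_0$ there are
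constants $0<c\leq C<\infty$ such that, for all $t\geq2$,
\begin{equation}\label{law}
c\,\frac{\log t}{\sqrt t}\leq G(0,t)\leq C\,\frac{\log t}{\sqrt t},
\end{equation}
and, for almost every $q$,
\begin{equation}\label{wave}
\chi e^{-Ctq_1^2q_2^2}\leq S(q,t)\leq\frac{C}{tq_1^2q_2^2}+\frac{C}{t^{1/3}}.
\end{equation}
Moreover, every local function $u$ of mean zero satisfies
$\langle u,P_tu\rangle\leq C_u\,t^{-1/2}\log t$.
\end{theorem}

{\it Note.} The lower bounds hold for every $k\geq1$. By (\ref{wave}), a
slow density wave relaxes on the time scale $(q_1q_2)^{-2}$ of equation
(\ref{hydro}). This scale is quartic in the wavelength for a generic
direction, and quadratic when one component of $q$ stays fixed. The
last assertion shows that the stationary process is mixing. In
particular, almost surely no site is frozen.\\

For the continuum model let $\hat b(q)=\sum_yb(y)e^{iq\cdot y}$. Let
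$\mathcal P$ be the space of complex local polynomials that are
orthogonal to all affine functions. For a local polynomial $g$ put
$$\xi_g^q=\sum_ze^{iq\cdot z}X_0\tau_zg,$$
which is a finite sum. The transport coefficient and the relaxation
rate at the wave vector $q$ are
\begin{equation}\label{coeff}
\hat a(q)=\inf_{g\in\mathcal P}E\big[a\,|1+\xi_g^q|^2\big],\qquad
\omega(q)=\hat a(q)|\hat b(q)|^2 .
\end{equation}
When $\hat b(0)=0$, the number $\hat a(0)$ is given by the variational
formula of \cite{Var,Sav}.

\begin{theorem}\label{cont}
In the continuum model, $\hat a$ is continuous with values in
$[1/a^*,a^*]$, and
\begin{equation}\label{unif}
\lim_{t\to\infty}\operatorname*{ess\,sup}_q\big|S(q,t)-e^{-t\omega(q)}\big|=0 .
\end{equation}
If $p(t)=\int e^{-t\omega(q)}dq$ is regularly varying at infinity with
index in $(-1,0)$, then
\begin{equation}\label{llt}
\sup_z\Big|G(z,t)-\int e^{-iq\cdot z-t\omega(q)}dq\Big|=o(p(t)).
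\end{equation}
This applies to the cube stencil in every dimension $d\geq2$, and gives
\begin{equation}\label{sharp}
G(0,t)\sim\frac{\sqrt\pi}{(2\pi)^d\,(d-1)!}\,
\frac{(\log t)^{d-1}}{\sqrt{\hat a(0)\,t}} .
\end{equation}
\end{theorem}

The proof depends on two descriptions of the same Hilbert space.

\begin{definition}
A function $\xi\in L^2(\nu)$ is $q$-closed if the family
$\xi_z=e^{iq\cdot z}\tau_z\xi$ satisfies $X_z\xi_{z'}=X_{z'}\xi_z$ for
all $z,z'$, when tested against local polynomials. The space of these
functions is $\mathcal C_q$. The space $\mathcal E_q$ of $q$-exact
functions is the closure of $\{\xi_g^q:g\in\mathcal P\}$.
\end{definition}

\begin{lemma}\label{closed}
For every $q$ we have the orthogonal decomposition
$\mathcal C_q=\CC\mathbf 1\oplus\mathcal E_q$.
\end{lemma}

{\bf Similar models.} Equation (\ref{hydro}) belongs to the fracton
hydrodynamics of Gromov, Lucas and Nandkishore \cite{GLN}. Predictions
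for other lattices and other linear conservation laws are found in
Iaconis, Lucas and Nandkishore \cite{ILN} and in Sala, Lehmann,
Rakovszky and Pollmann \cite{Sal}. When the mobility is constant the
continuum model is linear, and Theorem \ref{cont} is a direct Fourier
computation.

For hard-core particles the predictions cannot be taken for granted.
The state space of the ring-exchange model splits into many
disconnected pieces, see Khudorozhkov, Tiwari, Chamon and Neupert
\cite{Khu}. Patil, Heyl and Alet \cite{Pat} observed anomalous
relaxation of density waves. In chains that conserve the dipole moment,
transport stops altogether below a density that depends on the range
\cite{Poz,Cla}. For a single conservation law, sharp decay was proved
for zero-range processes by Janvresse, Landim, Quastel and Yau
\cite{Jan}.

Several of our tools are borrowed. Testing with linear functions to
show slow relaxation is standard; for fracton models see Moudgalya,
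Prem, Huse and Chan \cite{Mou}. The identity (\ref{cross}) is the
hyperbolic cross construction of Smolyak \cite{Smo}. Lemma \ref{sweep}
applies twice the moving particle argument of Quastel \cite{Qua} and of
Diaconis and Saloff-Coste \cite{Dia}. Bisection with the help of
temporarily modified sites is familiar from the East model \cite{Chu}.
Lemma \ref{closed} for $d=1$, $q=0$ and $b=(1,-2,1)$ is due to Savu
\cite{Sav,Sav1}, and the use of Hermite expansions and Fourier analysis
to prove it goes back to that work.

\section{Decay of correlations of the ring-exchange gas}

Here we prove the lower bounds of Theorem \ref{main} and describe the
two ingredients of the upper bounds.

{\it Note on notations.} Norms and expectations refer to $\nu$, and
$\|\cdot\|$ is the $L^2$ norm. For a finite set $B$ we write
$\vp_B=\prod_{z\in B}\vp_z$. Constants may change from line to line.
They may depend on $\rho$, $k$ and the rates, except in the proof of
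Lemma \ref{tree}.\\

{\it Lower bounds.} A move in a block adds to $\eta$ a matrix with
entries in $\{-1,0,1\}$ whose rows and columns sum to zero. Such a
matrix is a combination of the alternating sign patterns of the unit
squares of the block. The coefficients are its partial sums, so they
are bounded by $(k+1)^2$. Therefore
$$\DD(\vp(h))\leq C\sum_{|R|=1}|\Box_Rh|^2\leq C\int q_1^2q_2^2\,|\tilde h(q)|^2dq .$$
Since $h$ is arbitrary, (\ref{spec}) gives
$\int s\,\mu_q(ds)\leq Cq_1^2q_2^2$ for almost every $q$. The lower
bound in (\ref{wave}) follows by Jensen's inequality. The set
$\{|q_1q_2|\leq t^{-1/2}\}$ has measure at least $ct^{-1/2}\log t$.
Integrating over it gives the lower bound in (\ref{law}).\\

{\it Upper bounds.} We shall use the following criterion.

\begin{lemma}\label{crit}
Suppose that $|\langle u,f\rangle|\leq A\,\DD(f)^{1/2}+A'\|f\|$ for all
local $f$. Then $\langle u,P_tu\rangle\leq2A^2/t+2A'^2$.
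\end{lemma}

\noindent{\bf Proof.}
The hypothesis extends to the domain of $\DD$, so we may take $f=P_tu$.
Put $\Gamma=\langle u,P_tu\rangle$. Since $se^{-st}\leq1/t$, the
spectral theorem gives $\DD(P_tu)\leq\Gamma/t$ and
$\|P_tu\|^2\leq\Gamma$. Hence $\Gamma\leq(At^{-1/2}+A')\Gamma^{1/2}$.
\qed\\

The second ingredient says that the cost of an exchange is proportional
to its area. It is proved in section 5.

\begin{lemma}\label{cost}
There is $k_0=k_0(\rho)$ such that the following holds for $k\geq k_0$.
For every local $f$ there is a function $g\geq0$ on $\ZZ^2$ with
$\sum_zg(z)^2\leq C\DD(f)$ and
$$E|\nabla_Rf|\leq\sum_{z\in[R]}g(z)\qquad\text{for all rectangles }R .$$
\end{lemma}

\section{Identification of the logarithmic factor}

In this section we take $k\geq k_0$ and deduce the upper bounds of
Theorem \ref{main} from Lemma \ref{cost}.\\

{\bf Replacing the current by a second difference.} Number the corners
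of $R$ from $1$ to $4$ in cyclic order, starting at the base. The
current of $R$ is
$$w_R=\eta_1\eta_3(1-\eta_2)(1-\eta_4)-\eta_2\eta_4(1-\eta_1)(1-\eta_3).$$
Substituting $\eta=\rho+\vp$ we find
\begin{equation}\label{fd}
w_R=\chi\,\Box_R\vp+v_R,
\end{equation}
where
$$v_R=(1-2\rho)(\vp_1\vp_3-\vp_2\vp_4)-\vp_1\vp_3(\vp_2+\vp_4)
+\vp_2\vp_4(\vp_1+\vp_3).$$
This identity plays the role of the fluctuation-dissipation equation of
\cite{Sav}. Each monomial in $v_R$ contains two opposite corners, and
so it determines $R$. Consequently the remainders $v_R$ of distinct
rectangles are orthogonal, and they become small upon averaging.

\begin{lemma}\label{avg}
Let $m$ be a finitely supported function on rectangles, and let
$\Psi(z)=\sum_{R:\,z\in[R]}|m(R)|$. Let $B$ be a finite set, possibly
empty, that is disjoint from every $R$ in the support of $m$. Then
$u=\vp_B\sum_Rm(R)\Box_R\vp$ satisfies
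$$\langle u,P_tu\rangle\leq\frac Ct\sum_z\Psi(z)^2+C\sum_R|m(R)|^2 .$$
\end{lemma}

\noindent{\bf Proof.}
The exchange of $R$ preserves $\nu$ and changes the sign of $\vp_Bw_R$.
This function is bounded by $1$, so
$|\langle\vp_Bw_R,f\rangle|\leq\frac12E|\nabla_Rf|$. By (\ref{fd}), Lemma
\ref{cost} and the orthogonality of the $v_R$,
$$\chi|\langle u,f\rangle|\leq\sum_z\Psi(z)g(z)
+C\Big(\sum_R|m(R)|^2\Big)^{1/2}\|f\| .$$
Apply the Cauchy--Schwarz inequality and Lemma \ref{crit}. \qed\\

{\bf Averaging over aspect ratios.} Let $I_0=\{0\}$, and let
$I_j=[2^{j-1},2^j)\cap\ZZ$ for $j\geq1$. Let $\pi_j$ be the uniform
probability on $I_j$. For $J\geq1$ a telescoping sum gives
\begin{equation}\label{cross}
\pi_0\otimes\pi_0=\sum_{j=0}^{J-1}(\pi_j-\pi_{j+1})\otimes(\pi_0-\pi_{J-j})+h_J,
\end{equation}
where
$$h_J=\pi_J\otimes\pi_0+\sum_{j=0}^{J-1}(\pi_j-\pi_{j+1})\otimes\pi_{J-j}.$$
The function $h_J$ is a signed sum of $2J+1$ uniform probabilities on
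disjoint boxes. Each box has at least $2^{J-2}$ sites. Thus
$\|\vp(h_J)\|^2\leq CJ2^{-J}$.

Paired with $\vp$, the $j$-th term of the sum in (\ref{cross}) is the
average of $\Box_R\vp$ over the rectangles
$$\{x,x'\}\times\{0,y'\},\qquad x\in I_j,\quad x'\in I_{j+1},\quad y'\in I_{J-j}.$$
There are at least $2^{J+j-2}$ of them, and all lie in
$Q_j=[0,2^{j+1})\times[0,2^{J-j})$. We have therefore written
$$\vp_0=\sum_Rm(R)\Box_R\vp+\vp(h_J),$$
with $\sum_Rm(R)^2\leq2^{3-J}$ and $\Psi\leq\sum_j\mathbf 1_{Q_j}$. In
particular
$$\sum_z\Psi(z)^2\leq\sum_{j,j'}|Q_j\cap Q_{j'}|
=\sum_{j,j'}2^{J+1-|j-j'|}\leq6J2^J .$$

Let $B'$ be a nonempty finite set. Translate it so that the maximum of
$x+y$ over $B'$ is attained at the origin. Then $B=B'\setminus\{0\}$
does not meet the closed positive quadrant, which contains all our
rectangles. The quantity $\langle u,P_tu\rangle^{1/2}$ is a seminorm
bounded by $\|u\|$. Lemma \ref{avg} now gives
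$$\langle\vp_{B'},P_t\vp_{B'}\rangle\leq CJ\big(2^J/t+2^{-J}\big).$$
Choose $J$ with $\sqrt t\leq2^J<2\sqrt t$. The right side is then at
most $Ct^{-1/2}\log t$. Every local function of mean zero is a finite
combination of the $\vp_{B'}$. This proves the upper bound in
(\ref{law}) and the last assertion of Theorem \ref{main}.\\

{\bf Density waves.} Fix integers $\ell_1,\ell_2\geq1$ and put
$V=\ell_1\ell_2$. Given a finitely supported $h$, let $m(R)=h(z)/V$ when
$R$ has base $z$, width at most $\ell_1$ and height at most $\ell_2$. Let
$m(R)=0$ otherwise. Then
$$\sum_R|m(R)|^2=V^{-1}\sum_z|h(z)|^2,\qquad
\sum_z\Psi(z)^2\leq16V^2\sum_z|h(z)|^2,$$
the second by Young's inequality. Also $\sum_Rm(R)\Box_R\vp=\vp(h')$,
where
$$\tilde h'(q)=\tilde h(q)\prod_{i=1,2}
\Big(1-\frac1{\ell_i}\sum_{n=1}^{\ell_i}e^{-inq_i}\Big).$$
Each factor has modulus at least $1/2$ when $\ell_i|q_i|\geq2\pi$. Since
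$h$ is arbitrary, Lemma \ref{avg} and (\ref{spec}) show that for almost
every $q$,
$$S(q,t)\leq C\big(V^2/t+1/V\big)\qquad\text{whenever }\ell_i\geq2\pi/|q_i|,\ i=1,2 .$$
Take $\ell_1=\lceil2\pi/|q_1|\rceil$, and take the least admissible
$\ell_2$ for which $V\geq t^{1/3}$. Then $V\leq C/|q_1q_2|+t^{1/3}$, and
the upper bound in (\ref{wave}) follows.

\section{Computation of the cost of a long exchange}

We now prove Lemma \ref{cost}. The change produced by the exchange of
$R$ is the sum of the sign patterns of all the unit squares of $[R]$,
and this representation is unique. So a sequence of short moves that
realizes the exchange cannot go around an empty region inside $[R]$. It
has to work inside that region.

The first lemma reduces the problem, at no loss in the order of the
cost, to rectangles whose sizes have exponential tails. Let
$\kappa=\rho^2+(1-\rho)^2<1$, and write $\ell(R)$ for the sum of the two
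side lengths of $R$.

\begin{lemma}\label{sweep}
For every rectangle $R$ and every local $f$,
$$E|\nabla_Rf|\leq4\sum_{R'\subset[R]}\kappa^{(\ell(R')-2)/4}\,
\|\nabla_{R'}f\|_{4/3}.$$
\end{lemma}

\noindent{\bf Proof.}
Let $R=\{x_0,x_1\}\times\{y_0,y_1\}$. Call a row $y\in[y_0,y_1]$
discordant if $\eta(x_0,y)\neq\eta(x_1,y)$. Such a row carries a spin,
which records the side on which its particle sits. Condition on the set
of discordant rows and on all of $\eta$ except these spins. The spins
are then independent and uniform.

We have $\nabla_Rf=0$ unless $y_0$ and $y_1$ are both discordant. If
they are, the exchange of $R$ transposes the first and the last spin.
This transposition is a product of transpositions of consecutive spins,
each used at most twice. Each of these preserves the conditional law
and is the exchange of a rectangle. Hence
$$E|\nabla_Rf|\leq2\sum_{y_0\leq y<y'\leq y_1}
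E\big[\mathbf 1_{F}\,|\nabla_{\{x_0,x_1\}\times\{y,y'\}}f|\big],$$
where $F$ is the event that no row strictly between $y$ and $y'$ is
discordant.

Repeat the argument for each term, now with the columns that are
discordant in the two rows $y,y'$. The event $F$ does not depend on
these two rows. We obtain
$$E|\nabla_Rf|\leq4\sum_{R'\subset[R]}E\big[\mathbf 1_{F\cap F'}|\nabla_{R'}f|\big],
\qquad R'=\{x,x'\}\times\{y,y'\},$$
where $F'$ is the event that no column strictly between $x$ and $x'$ is
discordant in the rows $y,y'$. The two events are independent, and
$\nu(F\cap F')=\kappa^{\ell(R')-2}$. H\"older's inequality completes the
proof. \qed\\

The second lemma applies to any rectangle, at a cost that is
subexponential in its size. Define
$$e(z)^2=\sum_{|R|\leq k,\ R\text{ has base }z}\|\nabla_Rf\|^2 .$$
By (\ref{ell}) we have $\sum_ze(z)^2\leq C\DD(f)$.

\begin{lemma}\label{tree}
There are $k_0$ and $C_0$, depending only on $\rho$, with the following
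property. For $k\geq k_0$ and every rectangle $R$, with base $z$, there
is a kernel $K_R\geq0$ such that for all local $f$
$$\|\nabla_Rf\|_{4/3}\leq\sum_{z'}K_R(z')\,e(z+z'),\qquad
\sum_{z'}K_R(z')\leq3\exp\big(C_0\log^2|R|\big).$$
The kernel is the same for all translates of $R$.
\end{lemma}

We shall need the inequality of Finner \cite{Fin}. Let $\nu$ be a
product probability measure, and let $F_1,\dots,F_n$ be events, with
$F_i$ depending only on the sites of a set $S_i$. Let $\theta_i\geq0$
satisfy $\sum_{i:\,v\in S_i}\theta_i\leq1$ for every site $v$. Then
\begin{equation}\label{finner}
\nu\Big(\bigcap_iF_i\Big)\leq\prod_i\nu(F_i)^{\theta_i}.
\end{equation}

\noindent{\bf Proof of Lemma \ref{tree}.}
Put $p=\min(\rho,1-\rho)$. In this proof all constants depend only on
$p$, and not on $k$. The case $|R|\leq k$ is trivial, so let $|R|>k$.\\

{\it The tree.} A node is a pair $(\zeta,Q)$, where the rectangle $Q$ is
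alternating in the configuration $\zeta$. The node is a leaf if
$|Q|\leq k$. Otherwise we define its children. Write
$Q=\{x_0,x_1\}\times\{y_0,y_1\}$, and suppose that the width is at least
the height. In the opposite case interchange the two coordinates in all
that follows. The column $x=\lfloor(x_0+x_1)/2\rfloor$ cuts $Q$ into the
halves $\{x_0,x\}\times\{y_0,y_1\}$ and $\{x,x_1\}\times\{y_0,y_1\}$.

Suppose first that $\zeta(x,y_0)\neq\zeta(x,y_1)$. Then exactly one half
$Q'$ is alternating in $\zeta$. The other half $Q''$ is alternating in
$\zeta\oplus Q'$, and $\zeta\oplus Q'\oplus Q''=\zeta\oplus Q$. The
children are
$$(\zeta,Q'),\qquad(\zeta\oplus Q',Q'').$$

Suppose next that $\zeta(x,y_0)=\zeta(x,y_1)=s$. We change the site
$(x,y_1)$ temporarily. Let $\beta\geq1$ be the least integer with
$\zeta(x,y_1+\beta)\neq s$. Let $\alpha\geq1$ be the least integer with
$x+\alpha\neq x_1$ for which the \emph{auxiliary rectangle}
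$$A=\{x,x+\alpha\}\times\{y_1,y_1+\beta\}$$
is alternating. For almost every $\eta$ these integers exist whenever
$\zeta$ is a finite modification of $\eta$. The set $A$ is disjoint from
$Q$ and from $(x,y_0)$. So the first case applies to
$(\zeta\oplus A,Q)$, and it defines $Q'$ and $Q''$. After these two
exchanges we exchange $A$ back. The children are
$$(\zeta,A),\qquad(\zeta\oplus A,Q'),\qquad
(\zeta\oplus A\oplus Q',Q''),\qquad(\zeta\oplus Q,A).$$

In both cases the triangle inequality gives
\begin{equation}\label{tri}
|\nabla_Qf(\zeta)|\leq\sum_{\text{children }(\zeta^*,Q^*)}|\nabla_{Q^*}f(\zeta^*)| .
\end{equation}
We consider the tree with root $(\eta,R)$. It is empty if $R$ is not
alternating.\\

{\it Types of paths.} Let $(\zeta_0,Q_0),\dots,(\zeta_T,Q_T)$ be a path
starting at the root. Its \emph{type} $\Theta$ records, for each step,
which of the two cases occurs, which half is $Q'$, and which child is
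taken. In the second case it also records $s,\alpha,\beta$. Apart from
$(\alpha,\beta)$ there are at most $20$ possibilities for each step.

The type determines the rectangles $Q_n$. It also determines sets $M_n$
such that
$$\zeta_n=\eta\oplus M_n,\qquad|M_n|\leq8n .$$
A tree contains at most one path of a given type. Let $F_\Theta$ be the
event that it contains one.

Call a step a \emph{jump} if it passes to the auxiliary rectangle. The
jumps divide the steps into \emph{stages}, each jump being the last step
of its stage. Consider a stage that starts from a rectangle of size $r$
and base $z=(z_1,z_2)$. Then $r>k$. Until the jump, every step halves a
side of the rectangle, so the stage has at most
$2\lceil\log_2r\rceil\leq2r$ steps. The base of each auxiliary rectangle
of the stage lies in $z+[1,r]^2$. In particular
\begin{equation}\label{mono}
\text{the bases of successive stages increase strictly in both coordinates.}
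\end{equation}

{\it The probability of a type.} Fix $\Theta$, and consider a step $n$
that uses an auxiliary rectangle. The minimality of $\beta$ and $\alpha$
shows that $F_\Theta$ is contained in each of the two events
\begin{align*}
V_n&=\{\zeta_n(x,y_1+j)=s\text{ for }0\leq j<\beta\},\\
W_n&=\{(\zeta_n(x+i,y_1),\zeta_n(x+i,y_1+\beta))\neq(1-s,s)\\
&\hspace{4cm}\text{ for }0<i<\alpha,\ x+i\neq x_1\}.
\end{align*}
Here $\zeta_n$ stands for $\eta\oplus M_n$, and the set $M_n$ is not
random. So the values of $\zeta_n$ are independent, and each equals a
given value with probability at least $p$. Therefore
$$\nu(V_n)\leq e^{-c\beta},\qquad\nu(W_n)\leq Ce^{-c\alpha}.$$

Let $r$ be the initial size of the stage containing step $n$. Let
$\iota=1$ if the step is a jump and $\iota=0$ otherwise. We assign to
$V_n$ and $W_n$ the weights
$$\frac1{24}\Big(\frac1{r^3}+\iota\Big),\qquad
\frac1{24}\Big(\frac1{(r+\beta)^3}+\frac\iota{\beta^2}\Big).$$
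We check that they are admissible in (\ref{finner}). Fix a site
$v=(v_1,v_2)$, and consider first the steps in which the width is cut.
\begin{itemize}
\item[a)] If $V_n$ involves $v$, then $h=v_1-z_1\in[1,r]$, where $z$ is
the base of the stage. The terms $r^{-3}$ of one stage add up to at most
$2r\cdot r^{-3}\leq2h^{-2}$. By (\ref{mono}), different stages have
different values of $h$. The total is at most $4$.
\item[b)] If $W_n$ involves $v$, then $h=v_2-z_2\in[1,r+\beta]$, and so
$(r+\beta)^{-3}\leq r^{-1}h^{-2}$. These terms also add up to at most $4$.
\item[c)] Different jumps have different $x$ and different $y_1$, because
$(x,y_1)$ is the base of the next rectangle and these bases increase
strictly. At most one jump has $x=v_1$, and at most one has $y_1=v_2$.
The jumps with $y_1+\beta=v_2$ have distinct values of $\beta$. The terms
containing $\iota$ therefore add up to at most
$2+\sum_\beta\beta^{-2}\leq4$.
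\end{itemize}
The steps in which the height is cut obey the same bounds. The total
weight at $v$ is thus at most $2\cdot12/24=1$.

Note that $\beta+\alpha/\beta^2\geq\max(\alpha,\beta)^{1/3}=|A|^{1/3}$.
From (\ref{finner}) we obtain the following bound for
$U(\Theta)=p^{-4T}\nu(F_\Theta)^{1/4}$:
\begin{equation}\label{weight}
U(\Theta)\leq C^T\prod_{\text{auxiliary}}
\exp\Big(-\frac{c\beta}{r^3}-\frac{c\alpha}{(r+\beta)^3}\Big)
\prod_{\text{jumps}}\exp\big(-c|A|^{1/3}\big).
\end{equation}
The first product runs over all the steps that use an auxiliary
rectangle, jumps included.\\

{\it Summation over types.} Leave aside for a moment the last product in
(\ref{weight}). The sum over all the choices made in one step of a stage
of initial size $r\geq2$ is at most
$$C+C\sum_{\alpha,\beta\geq1}\exp\Big(-\frac{c\beta}{r^3}-\frac{c\alpha}{(r+\beta)^3}\Big)
\leq C+C\sum_{\beta\geq1}(r+\beta)^3e^{-c\beta/r^3}\leq Cr^{12}.$$
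A stage has at most $2\lceil\log_2r\rceil$ steps. So the sum over all the
choices made in a stage is at most
$$\Phi(r)=\exp(C_0\log^2r).$$

Every stage but the first is entered by a jump. If the stage has initial
size $r$, this jump contributes the factor $\exp(-cr^{1/3})$ to the last
product. Choose $k_0$ so large that
$$\Phi(r)\exp(-cr^{1/3})\leq\tfrac12\qquad\text{for all }r>k_0 .$$
This is possible because $c$ and $C_0$ do not depend on $k$. Now sum over
the stages, starting from the last one. The types with exactly $N\geq1$
stages contribute at most $2^{1-N}\Phi(|R|)$. Including the path with no
steps, we get
\begin{equation}\label{total}
\sum_\Theta U(\Theta)\leq1+2\Phi(|R|)\leq3\Phi(|R|).
\end{equation}

{\it Conclusion.} Since $\nu(F_\Theta)\leq U(\Theta)$, the expected
number of nodes is finite. So the tree is almost surely finite.
Iterating (\ref{tri}) gives
$$|\nabla_Rf(\eta)|\leq\sum_{\Theta:\ |Q_T|\leq k}
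\mathbf 1_{F_\Theta}(\eta)\,\big|\nabla_{Q_T}f(\eta\oplus M_T)\big| .$$
The law of $\eta\oplus M_T$ has density at most $p^{-8T}$ with respect to
$\nu$. By H\"older's inequality, the term of type $\Theta$ has $L^{4/3}$
norm at most
$$\nu(F_\Theta)^{1/4}\,p^{-4T}\,\|\nabla_{Q_T}f\|=U(\Theta)\|\nabla_{Q_T}f\|.$$
Let $K_R(z')$ be the sum of $U(\Theta)$ over the types for which
$|Q_T|\leq k$ and the base of $Q_T$ is the base of $R$ shifted by $z'$.
The construction commutes with translations, and (\ref{total}) finishes
the proof. \qed\\

\noindent{\bf Proof of Lemma \ref{cost}.}
Put
$$g(z)=4\sum_{R'\text{ with base }0}\kappa^{(\ell(R')-2)/4}
\sum_{z'}K_{R'}(z')\,e(z+z').$$
Lemmas \ref{sweep} and \ref{tree} give
$E|\nabla_Rf|\leq\sum_{z\in[R]}g(z)$. The series
$$\sum_{R'\text{ with base }0}\kappa^{(\ell(R')-2)/4}\exp(C_0\log^2|R'|)$$
converges. By Young's inequality,
$\sum_zg(z)^2\leq C\sum_ze(z)^2\leq C\DD(f)$. \qed\\

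This completes the proof of Theorem \ref{main}.

\section{Decay of correlations of the continuum model}

In this section we prove Lemma \ref{closed} and Theorem \ref{cont}.\\

\noindent{\bf Proof of Lemma \ref{closed}.}
Constants are $q$-closed. For $g\in\mathcal P$, the family associated
with $\xi_g^q$ is $X_z\sum_ye^{iq\cdot y}\tau_yg$. It is $q$-closed
because the vector fields commute, and it has mean zero. It remains to
show that a $q$-closed function of mean zero is $q$-exact.

The fields $X_z$ lower the degree in the Wiener chaos decomposition by
one. So each homogeneous component of a $q$-closed function is
$q$-closed, and we may assume that
$$\xi=\sum_{y_2,\dots,y_n}\theta(y_2,\dots,y_n):\!\vp_{y_2}\cdots\vp_{y_n}\!:,
\qquad n\geq2 .$$
Here the colons denote the Wick product, and $\theta$ is symmetric and
square summable. Write
$$\theta(y_2,\dots,y_n)=\int\hat\theta(k_2,\dots,k_n)\,
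e^{i\sum_{j\geq2}k_j\cdot y_j}\,dk .$$
Set $k_1=q-k_2-\dots-k_n$. We regard $\hat\theta$ as a function on
$$K_q=\{k\in(\TT^d)^n:\ k_1+\dots+k_n=q\}.$$
The natural probability measure on $K_q$ is invariant under
permutations, and each $k_j$ is uniformly distributed.

The kernel of $X_{z'}\xi_z$ is
$$(n-1)\int_{K_q}\hat b(k_2)\,\hat\theta(k_2,k_3,\dots,k_n)\,
e^{ik_1\cdot z+ik_2\cdot z'+i\sum_{j\geq3}k_j\cdot y_j}\,dk .$$
Its symmetry in $z$ and $z'$ means that, almost everywhere on $K_q$,
$$\hat b(k_2)\,\hat\theta(k_2,k_3,\dots,k_n)=\hat b(k_1)\,\hat\theta(k_1,k_3,\dots,k_n).$$
The zero set of the trigonometric polynomial $\hat b$ has measure zero.
Hence $H=\hat\theta(k_2,\dots,k_n)/\hat b(k_1)$ is defined almost
everywhere, and it is symmetric in all $n$ variables.

On the other hand, let $g$ be a local Wick polynomial of degree $n$. The
Fourier transform $\hat g$ of its kernel is a symmetric trigonometric
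polynomial, and every such polynomial arises in this way. The kernel of
$\xi_g^q$ has Fourier transform $n\hat b(k_1)\hat g(k)$, restricted to
$K_q$.

By dominated convergence, $\hat b(k_1)H\mathbf 1_{|H|\leq N}\to\hat\theta$
in $L^2(K_q)$ as $N\to\infty$. The bounded symmetric function
$H\mathbf 1_{|H|\leq N}$ is a limit in $L^2(K_q)$ of symmetric
trigonometric polynomials. Since $\hat b$ is bounded, it follows that
$\xi\in\mathcal E_q$. \qed\\

{\bf Properties of the transport coefficient.} Exact functions have mean
zero, so $1/a^*\leq\hat a\leq a^*$. For fixed $g$, the function
$\xi_g^q$ depends continuously on $q$. Hence $\hat a$ is upper
semicontinuous.

Let $q_n\to q$, and let $\xi_n\in\mathcal E_{q_n}$ minimize
$E[a|1+\xi|^2]$. The $\xi_n$ are bounded in $L^2(\nu)$. Any weak limit
point has mean zero and is $q$-closed, because the defining identities
pass to the limit. By Lemma \ref{closed} it is $q$-exact. Weak lower
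semicontinuity of the norm gives $\liminf\hat a(q_n)\geq\hat a(q)$. Thus
$\hat a$ is continuous.

Continuity allows us to use one local corrector for all wave vectors.

\begin{lemma}\label{corr}
For every $\delta>0$ there is $g\in\mathcal P$ such that
$E[a|1+\xi_g^q|^2]\leq(1+2\delta)\hat a(q)$ for all $q\in\TT^d$.
\end{lemma}

\noindent{\bf Proof.}
By continuity and compactness, $\TT^d$ is covered by finitely many open
sets $O_i$, with functions $g_i\in\mathcal P$ such that
$E[a|1+\xi_{g_i}^q|^2]<(1+\delta)\hat a(q)$ on $O_i$. Let $(\psi_i)$ be a
continuous partition of unity subordinate to this cover. By convexity,
$\sum_i\psi_i(q)\xi_{g_i}^q$ obeys the same bound for all $q$.
Approximate each $\psi_i$ uniformly by a trigonometric polynomial
$\tilde c_i$, and take $g=\sum_{i,y}c_i(y)\tau_yg_i$. Since
$\xi^q_{\tau_yg}=e^{-iq\cdot y}\xi_g^q$, we have
$\xi_g^q=\sum_i\tilde c_i(q)\xi_{g_i}^q$. \qed\\

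{\bf The resolvent.} We claim that for every $\delta>0$, all small enough
$\lambda>0$ and almost every $q$,
\begin{equation}\label{res}
\frac1{\lambda+(1+3\delta)\omega(q)}\leq\int\frac{\mu_q(ds)}{\lambda+s}
\leq\frac1{\lambda+\omega(q)} .
\end{equation}
The threshold for $\lambda$ does not depend on $q$. We use the formula
\begin{equation}\label{varf}
\langle\vp(h),(\lambda-L)^{-1}\vp(h)\rangle
=\sup_f\big\{2\operatorname{Re}\langle\vp(h),f\rangle-\lambda\|f\|^2-\DD(f)\big\},
\end{equation}
where $f$ ranges over the local polynomials. By Parseval's identity,
$$\DD(f)=\sum_zE\big[a|X_0\tau_zf|^2\big]=\int E\big[a|\xi_f^q|^2\big]dq .$$

Write $f$ as a constant plus $\vp(u)+f'$, with $f'\in\mathcal P$. Then
$\xi_f^q=\tilde u(q)\hat b(q)+\xi_{f'}^q$, and (\ref{coeff}) gives
$$\lambda\|f\|^2+\DD(f)\geq\int(\lambda+\omega)|\tilde u|^2dq .$$
Also $\langle\vp(h),f\rangle=\int\overline{\tilde h}\,\tilde u\,dq$. So
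(\ref{varf}) is at most $\int|\tilde h|^2(\lambda+\omega)^{-1}dq$.

For the opposite bound take $g$ from Lemma \ref{corr}. Given a finitely
supported $u$, define $v$ by $\tilde v=\tilde u\hat b$, and put
$$f=\vp(u)+\sum_zv(z)\tau_zg .$$
Then $\xi_f^q=\tilde u\hat b\,(1+\xi_g^q)$. Since $g$ is local and has
mean zero, $\|f\|^2\leq\int(1+C_g|\hat b|^2)|\tilde u|^2dq$. For
$\lambda\leq\delta/(a^*C_g)$ we obtain
$$\lambda\|f\|^2+\DD(f)\leq\int\big(\lambda+(1+3\delta)\omega\big)|\tilde u|^2dq .$$
Optimizing over $u$ shows that (\ref{varf}) is at least
$\int|\tilde h|^2(\lambda+(1+3\delta)\omega)^{-1}dq$.

As $h$ is arbitrary, (\ref{spec}) yields (\ref{res}). One null set serves
for all rational $\delta$ and $\lambda$, and by continuity for all
$\lambda$.\\

{\bf The structure factor.} Let $t_n\to\infty$, and let $q_n$ lie outside
this null set. After passing to a subsequence,
$t_n\omega(q_n)\to\sigma\in[0,\infty]$. Apply (\ref{res}) with
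$\lambda=\lambda'/t_n$. For every $\lambda'>0$ we get
$$\int\frac{\mu_{q_n}(ds)}{\lambda'+t_ns}\longrightarrow\frac1{\lambda'+\sigma}.$$
The constants and the functions $s\mapsto1/(\lambda'+s)$ span a dense
subspace of $C[0,\infty]$. So the law of $t_ns$ under $\mu_{q_n}$
converges to the point mass at $\sigma$, and $S(q_n,t_n)\to e^{-\sigma}$.
This proves (\ref{unif}).\\

{\bf The correlation function.} Suppose that $p$ is regularly varying of
index $-\gamma$, with $0<\gamma<1$. Integrating (\ref{res}) over $q$ shows
that the Laplace transforms of $G(0,\cdot)$ and $p$ are asymptotically
equivalent as $\lambda\to0$. We recall Karamata's theorem
\cite[section 1.7]{BGT}. For a bounded nonincreasing function $F\geq0$
and a slowly varying function $l$, one has $F(t)\sim t^{-\gamma}l(t)$ if
and only if
$$\int_0^\infty e^{-\lambda t}F(t)\,dt\sim
\Gamma(1-\gamma)\lambda^{\gamma-1}l(1/\lambda).$$
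Applying it to $p$ and then to $G(0,\cdot)$ gives $G(0,t)\sim p(t)$.

Let $\varepsilon_t$ be the essential supremum in (\ref{unif}). Since
$S\geq0$,
$$(e^{-t\omega}-S)^+\leq\min(\varepsilon_t,e^{-t\omega})
\leq\varepsilon_t^{1/2}e^{-t\omega/2}.$$
Therefore
$$\int|S-e^{-t\omega}|\,dq\leq G(0,t)-p(t)+2\varepsilon_t^{1/2}p(t/2)=o(p(t)),$$
which implies (\ref{llt}).\\

{\bf The cube stencil.} Here $|\hat b(q)|^2=\prod_i4\sin^2(q_i/2)$. Fix a
small $\delta>0$. The image of Lebesgue measure on $[0,\delta]^d$ under
the map $q\mapsto q_1\cdots q_d$ has density
$\log^{d-1}(\delta^d/s)/(d-1)!$ on $(0,\delta^d)$. So, for every $A>0$,
\begin{align*}
\int_{[-\delta,\delta]^d}e^{-Atq_1^2\cdots q_d^2}\,dq
&=\frac1{\pi^d}\int_0^{\delta^d}e^{-Ats^2}\frac{\log^{d-1}(\delta^d/s)}{(d-1)!}\,ds\\
&\sim\frac{\sqrt\pi}{(2\pi)^d(d-1)!}\,\frac{(\log t)^{d-1}}{\sqrt{At}} .
\end{align*}
On the set where $|q_i|>\delta$ we have
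$\omega\geq c_\delta\prod_{j\neq i}q_j^2$. By the same computation in
dimension $d-1$, this set contributes $O(t^{-1/2}\log^{d-2}t)$ to $p(t)$.
On $[-\delta,\delta]^d$ the ratio $\omega(q)/(q_1\cdots q_d)^2$ tends
uniformly to $\hat a(0)$ as $\delta\to0$, because $\hat a$ is continuous.
Hence $p(t)$ is asymptotically equivalent to the right side of
(\ref{sharp}). In particular it is regularly varying of index $-1/2$, and
(\ref{sharp}) follows. This completes the proof of Theorem \ref{cont}.
\qed

\end{document}
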